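# A short proof of the W-constraints for simple singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakalov and Milanov proved that the total descendant potential of an ADE singularity is annihilated by the non-negative modes of the corresponding W-algebra. We deduce this directly from the Virasoro constraints. The proof needs no propagators, no phase factors, and no twisted modules at the critical values.

## 1. Introduction

Fix a simple singularity of type $A_N$, $D_N$ or $E_N$. Let $\mathfrak h$ be its complexified Milnor lattice, in which the vanishing cycles form a root system. Let $\mathcal F$ be the Heisenberg vertex algebra of $\mathfrak h$, viewed inside the lattice vertex algebra. The W-algebra is the joint kernel of the screening operators:
$$\mathcal W=\{a\in\mathcal F:\ e^\beta_{(0)}a=0\text{ for all roots }\beta\}.$$
Givental's total descendant potential $\mathcal D$ lies in a completion of the Coxeter-twisted $\mathcal F$-module. Section 2 recalls the definitions.

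**Theorem** (Bakalov–Milanov [BM, Theorem 1.1]). *For all $a\in\mathcal W$ and $n\ge0$, we have $a_{(n)}\mathcal D=0$.*

**Earlier work.** Givental proved the Virasoro constraints, which are the case where $a$ is the conformal vector [G1]. Type $A$ is due to Adler–van Moerbeke [AvM] and Givental [G2]; see also [BM0].

The general proof in [BM] expresses all fields through periods and propagators by a Wick formula. It continues the propagators analytically, determines their monodromy, and matches their expansions at infinity and at the critical values. At each critical value it then constructs a twisted module, proves a factorization theorem for the fields, and intertwines that module with the one for $A_1$.

Milanov later extended the monodromy statement to all isolated singularities [M1]. He also found a closed formula for the propagator ([M2, §2.1], [M3, §3.2]). The shortest proof we can assemble from the literature substitutes this formula for Section 7 of [BM]. It still needs the global Wick formula, the local modules, the factorization theorem and the intertwining.

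**What is new.** We give a proof that omits all of these. It rests on three observations. Let $\beta$ be the cycle vanishing at a critical value $u$.

1. A field built from bosons orthogonal to $\beta$ is regular at $u$. Its derivative is its commutator with the quadratic operator $L_{-1}$, so this follows by induction on the number of bosons.
2. By the Virasoro constraints, regularity is preserved by the operators $L_{-1}$ and $L_{-2}$ of the *total* Virasoro algebra.
3. These two operators generate $\ker e^\beta_{(0)}$ from the states in observation 1.

The singular boson $\beta$ is therefore never expanded at $u$. We also use neither the finiteness of the Weyl group nor the Weyl invariance of $\mathcal W$.

From [BM] we take the definitions and the plan of checking regularity at each critical value with one screening operator, but no results. The outside inputs are the Witten–Kontsevich theorem, the Picard–Lefschetz formula, and the standard facts stated in Section 2. The proof is Section 3. So that no work is hidden in the Virasoro constraints, Section 4 reproduces Givental's short proof of them.

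## 2. Definitions and standard facts

### 2.1. The twisted module

Let $H$ be the local algebra of the singularity, with unit $\mathbf 1$ and residue pairing $(\cdot,\cdot)$. The Hodge grading operator $\theta$ is skew-symmetric. It has an eigenbasis $v_j$ with eigenvalues $\frac12-\mu_j$. Here $\mu_j=m_j/h\in(0,1)$, where the $m_j$ are the exponents and $h$ is the Coxeter number. Let $v^j$ be the dual basis. The period map identifies $\mathfrak h$ isometrically with $H$, so that the period vector of $\alpha\in\mathfrak h$ for the undeformed singularity is $\lambda^{\theta-1/2}\alpha$.

Put $\epsilon=\hbar^{1/2}$ and $\mathbf q=\sum_{k\ge0}q_kz^k$, where $q_k=\sum_jq_k^jv_j$. Quantization is the linear map $\phi\mapsto\hat\phi$ on $H[z,z^{-1}]$ given by
$$v_jz^k\mapsto-\epsilon\,\partial/\partial q_k^j,\qquad v^j(-z)^{-k-1}\mapsto q_k^j/\epsilon\qquad(k\ge0).$$
The twisted module is $\mathbb C((\epsilon))[\mathbf q]$. Its fields $Y(a,\lambda)=\sum_{n\in\frac1h\mathbb Z}a_{(n)}\lambda^{-n-1}$ are generated by
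$$Y(\alpha,\lambda)=\partial_\lambda\hat{\mathbf f}_\alpha,\qquad \mathbf f_\alpha=\sum_{k\in\mathbb Z}(-z)^k\,\partial_\lambda^k\lambda^{\theta-1/2}\alpha\qquad(\alpha\in\mathfrak h),$$
where primitives are taken without constants. Explicitly, with $(\mu)_k=\mu(\mu+1)\cdots(\mu+k-1)$, the Heisenberg modes are
$$(v_j)_{(k+\mu_j)}=(\mu_j)_{k+1}\,\epsilon\frac{\partial}{\partial q_k^j},\qquad (v^j)_{(-k-\mu_j)}=\frac{q_k^j}{(\mu_j)_k\,\epsilon}.$$
Let $L_m=\omega_{(m+1)}$ be the modes of the conformal vector $\omega=\frac12\sum_j(v_j)_{(-1)}v^j$. On the twisted module,
$$L_{-1}=\frac{(q_0,q_0)}{2\hbar}+\sum_{k,j}q^j_{k+1}\frac{\partial}{\partial q^j_k}.\tag{1}$$

The space $\mathcal F$ is spanned by the monomials $a=\alpha^1_{(-k_1-1)}\cdots\alpha^r_{(-k_r-1)}|0\rangle$ with $k_s\ge0$. Call $r$ the *length* of $a$, and let $a_s$ be $a$ with its $s$-th factor omitted. We use four standard properties of the twisted module [FLM, DL].

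**(Y0)** The mode $a_{(n)}$ is a sum, with complex coefficients, of normally ordered products of at most $r$ Heisenberg modes whose indices add up to $n+1-\sum_s(k_s+1)$.

**(Y1)** $\ Y(L_{-1}a,\lambda)=\partial_\lambda Y(a,\lambda)=[L_{-1},Y(a,\lambda)]$.

**(Y2)** $\ \displaystyle Y(L_{-2}a,\lambda)=\sum_{m\le-2}\lambda^{-m-2}L_mY(a,\lambda)+\sum_{m\ge-1}\lambda^{-m-2}Y(a,\lambda)L_m$.

**(Y3)** For $y=\hat\phi$, we have $\ \displaystyle[y,Y(a,\lambda)]=\sum_{s=1}^r\frac{\partial_\lambda^{k_s}[y,Y(\alpha^s,\lambda)]}{k_s!}\;Y(a_s,\lambda)$.

Property (Y0) is read off from the construction of $Y$. The other three are special cases of the Borcherds identity.

### 2.2. Completions

For $c\in H[z]$, write $\mathbf q=c+\epsilon\mathbf x$ and put $M_c=\mathbb C((\epsilon))[[\mathbf x]]$. We use the following terms.

- A *polynomial* is an element of $\mathbb C[\epsilon^{\pm1}][\mathbf x]$.
- A *covector* is a finite $\mathbb C$-linear combination of functionals that extract the coefficient of a monomial in $\epsilon^{\pm1}$ and $\mathbf x$.
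- A $\mathbb C((\epsilon))$-linear operator $A$ is *continuous* if $\xi A$ is a covector for every covector $\xi$.
- A sum of continuous operators *converges* if each covector kills all but finitely many terms.

A continuous operator is determined by its values on polynomials. This gives a form of Schur's lemma.

**(S)** *A continuous operator $A$ that commutes with all $x_k^j$ and $\partial/\partial x_k^j$ is a scalar.*

Indeed, $A1$ is killed by all derivatives, so it is a scalar, and $A$ acts by this scalar on polynomials.

Every covector satisfies $\xi q_k^j=0$ for large $k$. Hence $\hat\phi$ converges for all $\phi\in H((z^{-1}))$. Likewise, in (Y0) only finitely many products of creation modes survive against $\xi$. Each of them occurs with finitely many products of annihilation modes, and with none if $n\ll0$. So $a_{(n)}$ is continuous, and
$$\xi a_{(n)}=0\quad\text{for }n\ll0.\tag{2}$$
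Thus (Y0)–(Y3) hold on $M_c$, coefficientwise in $\lambda$, and (Y3) holds for all $\phi\in H((z^{-1}))$.

### 2.3. Givental's formula

Fix a semisimple point $t$ of the miniversal deformation, with flat coordinates $\tau\in H$ and critical values $u_1,\dots,u_N$. Let $\mathcal E$ be multiplication by the Euler field at $t$. It has the orthonormal eigenbasis $\sqrt{\Delta_i}\,\partial/\partial u_i$, where the $\Delta_i$ are the Hessians, with eigenvalues $u_i$. Let $Q^i$ be the coordinates of $\mathbf q$ in this basis.

Let $S=1+O(z^{-1})$ be the calibration and $R=1+O(z)$ the stationary phase series. We regard both as $\operatorname{End}H$-valued, which absorbs Givental's matrix $\Psi$. Put $M=M_{-\mathbf 1z}$. Up to a constant factor, the definition of $\mathcal D$ is
$$Z=\prod_{i=1}^N\mathcal D_{\rm pt}(\hbar\Delta_i;\sqrt{\Delta_i}\,Q^i)\in M,\qquad \mathcal A=\hat RZ\in M,\qquad \mathcal D=\hat S^{-1}\mathcal A\in M_{\tau-\mathbf 1z}.$$
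Here $\mathcal D_{\rm pt}$ is the Witten–Kontsevich tau-function. The operator $\hat R$ is needed only in Section 4 and is recalled there.

The operator $\hat S^{-1}$ sends $F(\mathbf q)$ to $e^{w(\mathbf q)/2\hbar}F([S\mathbf q]_+)$, where $w$ is a quadratic form [G1, Proposition 5.3]. We drop the constant factor $e^{w(\tau-\mathbf 1z)/2\hbar}$. This formula shows that $\hat S^{\pm1}$ are continuous. They satisfy $\hat S\hat\phi\hat S^{-1}=\widehat{S\phi}$ [G2, §5].

### 2.4. The fields on $M$

Put
$$X(a,\lambda)=\hat SY(a,\lambda)\hat S^{-1},\qquad T_m=\hat SL_m\hat S^{-1}.$$
Properties (Y0)–(Y3) and (2) carry over to these operators. In particular, $\xi X(a,\lambda)F\in\mathbb C((\lambda^{-1/h}))$ for every covector $\xi$ and every $F\in M$.

The operator (1) satisfies $[L_{-1},\hat\phi]=-\widehat{\phi/z}$, and $S$ commutes with $1/z$. By (S), the operator $T_{-1}$ is therefore also given by (1), up to an additive scalar.

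Define $I^{(k)}_\alpha\in H((\lambda^{-1/h}))$ by $S\mathbf f_\alpha=\sum_kI^{(k)}_\alpha(-z)^k$. Then $\partial_\lambda I^{(k)}_\alpha=I^{(k+1)}_\alpha$, and
$$[\partial/\partial x_k^j,X(\alpha,\lambda)]=(I_\alpha^{(-k)},v_j),\qquad [x_k^j,X(\alpha,\lambda)]=(-1)^k(I_\alpha^{(k+1)},v^j).\tag{3}$$
By [G2, Theorem 2], the $I^{(k)}_\alpha$ are the expansions at $\lambda=\infty$ of the period vectors of the cycle $\alpha$ at the point $t$. (Both families solve the same differential equations in $t$, and they agree at $t=0$.) The period $I=I^{(0)}_\alpha$ satisfies the Fuchsian equation
$$(\lambda-\mathcal E)\,\partial_\lambda I=(\theta-\tfrac12)I.\tag{4}$$

We need only two properties of $\mathcal A$. Both are proved in Section 4.

**Proposition 1** (Givental).

(a) *$\mathcal A=\sum_{d\ge0}\epsilon^d\mathcal A_d$, with each $\mathcal A_d\in\mathbb C[\mathbf x]$.*

(b) *$T_m\mathcal A=0$ for all $m\ge-1$.*

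## 3. Proof of the Theorem

We show that $\xi X(a,\lambda)\mathcal A\in\mathbb C[\lambda]$ for every $a\in\mathcal W$ and every covector $\xi$. The coefficients of this series depend continuously on the semisimple point $t$, so we may assume that the $u_i$ are distinct.

Choose disjoint parallel closed rays $\gamma_i$ from $u_i$ to infinity, in a direction with negative real part. Put
$$U=\mathbb C\setminus\bigcup_j\gamma_j,\qquad U_i=U\cup\gamma_i.$$
These are simply connected domains. Let $\mathcal O_i\subset\mathbb C((\lambda^{-1/h}))$ consist of the series that converge for large $|\lambda|$ and whose sum, taken for real $\lambda\gg0$ with $\lambda^{1/h}>0$, extends holomorphically to $U_i$. Let $\beta_i$ be the cycle that vanishes along a path in $U$ from $\lambda\gg0$ to $u_i$. It is a root.

**Lemma 2.**

(i) *$\mathcal O_i$ is a $\mathbb C[\lambda]$-algebra. A series $f\in\mathbb C((\lambda^{-1/h}))$ lies in $\mathcal O_i$ if and only if $\partial_\lambda f$ does.*

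(ii) *$\bigcap_i\mathcal O_i=\mathbb C[\lambda]$.*

(iii) *If $\alpha\perp\beta_i$, then the components of all $I_\alpha^{(k)}$ lie in $\mathcal O_i$.*

*Proof.* (i) The only point is that a holomorphic function on the simply connected domain $U_i$ has a primitive.

(ii) The extensions to the $U_i$ agree on $U$, so they glue to an entire function. Its expansion at infinity has finitely many positive powers, so it is a polynomial.

(iii) By (i), it suffices to treat $k=0$. By the Picard–Lefschetz formula, the monodromy around $u_i$ is the reflection in $\beta_i$. So $I^{(0)}_\alpha$ is single-valued on $U_i\setminus\{u_i\}$. Since (4) is Fuchsian, this solution is meromorphic at $u_i$. If it is nonzero, its order there is an eigenvalue of the residue $\pi_i(\theta-\frac12)$, where $\pi_i$ is the orthogonal projection onto the $i$-th eigenline of $\mathcal E$. This residue has rank one, and its trace is $-\frac12$ because $\theta$ is skew. So no negative integer is an eigenvalue, and there is no pole. ∎

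Define the space of states that are regular at $u_i$:
$$V_i=\{a\in\mathcal F:\ \xi X(a,\lambda)\mathcal A\in\mathcal O_i\text{ for all covectors }\xi\}.$$
For a root $\beta$, let $\mathcal F_\beta$ and $\mathcal F_\beta^\perp$ be the vertex subalgebras generated by $\beta$ and by its orthogonal complement. Then $\mathcal F=\mathcal F^\perp_\beta\otimes\mathcal F_\beta$.

**Lemma 3.** *$V_i$ contains $\mathcal F^\perp_{\beta_i}$.*

*Proof.* Let $a\in\mathcal F^\perp_{\beta_i}$ be a monomial of length $r$. We first show, by induction on $r$, that
$$\xi X(a,\lambda)F\in\mathcal O_i\quad\text{for all covectors $\xi$ and all polynomials $F$.}\tag{5}$$
For $r=0$ these series are constants. Let $r>0$, and let $y$ be $x_k^j$ or $\partial/\partial x_k^j$. By (Y3), (3), Lemma 2 and the induction hypothesis,
$$\xi\,[y,X(a,\lambda)]\,F\in\mathcal O_i\quad\text{for all such $\xi$ and $F$.}$$
The operators $y$ and $\epsilon^{\pm1}$ preserve both covectors and polynomials. By the Leibniz rule, the same inclusion therefore holds when $y$ is any finite sum of products of these operators.

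For given $\xi$ and $F$, all but finitely many terms of (1) kill both $\xi$ and $F$. Hence, by (Y1),
$$\partial_\lambda\bigl(\xi X(a,\lambda)F\bigr)=\xi\,[T_{-1},X(a,\lambda)]\,F\in\mathcal O_i.$$
Lemma 2(i) now gives (5).

It remains to replace $F$ by $\mathcal A$. Each $\hat\phi$ is a complex linear combination of the $x_k^j$, the $\partial/\partial x_k^j$ and $\epsilon^{-1}$. So by (Y0), every mode of $X(a,\lambda)$ lowers the order in $\epsilon$ by at most $r$. For given $\xi$ and large $d_0$ we thus have
$$\xi X(a,\lambda)\mathcal A=\xi X(a,\lambda)\sum_{d\le d_0}\epsilon^d\mathcal A_d.$$
By Proposition 1(a) and (5), this lies in $\mathcal O_i$. ∎

**Lemma 4.** *$V_i$ is stable under $L_{-1}$ and $L_{-2}$.*

*Proof.* For $L_{-1}$, use (Y1) and Lemma 2(i). For $L_{-2}$, the second sum in (Y2) kills $\mathcal A$ by Proposition 1(b). So
$$\xi X(L_{-2}a,\lambda)\mathcal A=\sum_{k\ge0}\lambda^k\,(\xi T_{-k-2})\,X(a,\lambda)\mathcal A.$$
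This sum is finite by (2). If $a\in V_i$, each term lies in $\mathcal O_i$. ∎

The next lemma is a form of the classical fact that the W-algebra of type $A_1$ is the Virasoro algebra (see [BS], and compare [BM, §8.2]).

**Lemma 5.** *Let $\beta$ be a root. If a subspace $V\subset\mathcal F$ contains $\mathcal F_\beta^\perp$ and is stable under $L_{-1}$ and $L_{-2}$, then it contains the kernel of $e^\beta_{(0)}$ on $\mathcal F$.*

*Proof.* The screening operator acts only on the factor $\mathcal F_\beta$. So its kernel is $\mathcal F_\beta^\perp\otimes K$, where $K$ is its kernel on $\mathcal F_\beta$. Write $L_m=L_m^\perp\otimes1+1\otimes L_m^\beta$. We claim that $K$ is spanned by the vectors
$$L^\beta_{-n_1}\cdots L^\beta_{-n_s}|0\rangle,\qquad n_1\ge\dots\ge n_s\ge2.\tag{6}$$

These vectors lie in $K$: since $e^\beta$ is primary of conformal weight one, $e^\beta_{(0)}$ commutes with every $L_m^\beta$.

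They are linearly independent. As polynomials in the $\beta_{(-j)}$, their top-degree parts are the products $g_{n_1}\cdots g_{n_s}$, where $g_n=\frac14\sum_{j=1}^{n-1}\beta_{(-j)}\beta_{(j-n)}$. The $g_n$ are algebraically independent, because $g_n$ involves $\beta_{(1-n)}$ and the earlier ones do not.

To see that they span, we count dimensions. The zero modes of $e^{\pm\beta}$ and $\beta$ give an action of $\mathfrak{sl}_2$ on $\bigoplus_k\mathcal F_\beta e^{k\beta}$. It preserves the eigenspaces of $L_0^\beta$, which are finite-dimensional. Hence $e^\beta_{(0)}$ maps $\mathcal F_\beta$, where $\beta_{(0)}=0$, onto $\mathcal F_\beta e^\beta$, where $\beta_{(0)}=2$. The part of $K$ of conformal weight $n$ therefore has dimension $p(n)-p(n-1)$, where $p$ is the partition function. This is the number of partitions of $n$ into parts $\ge2$, which proves the claim.

Since $[L_{-1},L_{-n}]=(n-1)L_{-n-1}$, the space $V$ is stable under all $L_{-n}$ with $n\ge1$. Suppose that $\mathcal F_\beta^\perp\otimes c\subset V$ for some $c\in\mathcal F_\beta$. Then, for every $b\in\mathcal F_\beta^\perp$,
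$$b\otimes L^\beta_{-n}c=L_{-n}(b\otimes c)-(L^\perp_{-n}b)\otimes c\in V.$$
Starting from $c=|0\rangle$, we reach all the vectors (6). So $\mathcal F_\beta^\perp\otimes K\subset V$. ∎

*Proof of the Theorem.* Let $a\in\mathcal W$. By Lemmas 3, 4 and 5, $a$ lies in every $V_i$. By Lemma 2(ii), $\xi X(a,\lambda)\mathcal A$ is a polynomial in $\lambda$ for every covector $\xi$. Its coefficient of $\lambda^{-n-1}$ is $\xi\hat S\,a_{(n)}\mathcal D$, which therefore vanishes for $n\ge0$. Covectors separate the elements of $M$, and $\hat S$ is invertible. Hence $a_{(n)}\mathcal D=0$. ∎

## 4. Proof of Proposition 1

This is Givental's argument [G1, §§7–8], written in the notation above.

**Quadratic operators.** The symplectic form on $H[z,z^{-1}]$ is $\operatorname{Res}_z(\phi(-z),\psi(z))$. Let $A$ be an infinitesimally symplectic operator that changes degrees in $z$ by bounded amounts. Its quantization $\hat A$ is the normally ordered quadratic operator with $[\hat A,\hat\phi]=\widehat{A\phi}$. It is continuous. By definition,
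$$\hat R=\exp\sum_{l\ge1}\widehat{r_lz^l},\qquad\text{where }\log R=\sum_{l\ge1}r_lz^l.$$

**Proof of (a).** Give $\epsilon$ weight $3$ and $x_k^j$ weight $-(2k+1)$. On $M$, the operator $\widehat{vz^k}$ has weight $2k+1$ for all $v\in H$ and $k\in\mathbb Z$. Hence $\widehat{r_lz^l}$ has weight $2l>0$. So $\hat R$ does not lower weights, and it is an automorphism of the space $M^+\subset M$ of series whose weights are bounded below.

A genus $g$ monomial $\epsilon^{2g-2+n}x^{j_1}_{k_1}\cdots x^{j_n}_{k_n}$ of $\log Z$ has $\sum k_s=\dim\overline{\mathcal M}_{g,n}=3g-3+n$, so its weight is $0$. Thus every monomial $\epsilon^dx^{j_1}_{k_1}\cdots x^{j_n}_{k_n}$ of $\mathcal A=\hat RZ$ satisfies $\sum(2k_s+1)\le3d$. There are finitely many such monomials for each $d$, and none for $d<0$. ∎

**Proof of (b).** Write $\equiv$ for equality up to an additive scalar. If $A$ and its conjugate both change degrees by bounded amounts, then
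$$\hat S\hat A\hat S^{-1}\equiv\widehat{SAS^{-1}}\ \text{ on }M,\qquad \hat R\hat A\hat R^{-1}\equiv\widehat{RAR^{-1}}\ \text{ on }M^+.\tag{7}$$
The first rule follows from (S). For the second, (S) gives $[\hat A,\hat B]\equiv\widehat{[A,B]}$. Now expand $\hat R\hat A\hat R^{-1}$ in iterated commutators, of which finitely many contribute to each weight.

Put
$$\Lambda_0=z^2\partial_z+(\tfrac12-\theta)z,\qquad \Lambda_t=\Lambda_0+\mathcal E,\qquad \Lambda_{\rm pt}=z^2\partial_z+\tfrac12z+\mathcal E.$$
The differential equations in $z$ that define $S$ and $R$ read
$$S\Lambda_0S^{-1}=\Lambda_t=R\Lambda_{\rm pt}R^{-1}.\tag{8}$$
For each of these three operators $\Lambda$ and for $m\ge-1$, let $\ell_m(\Lambda)=-z^{-1}\Lambda^{m+1}$. This operator is infinitesimally symplectic, because the symplectic adjoints of $z$ and $\Lambda$ are $-z$ and $z^{-1}\Lambda z$.

The definition of $\mathbf f_\alpha$ gives $\partial_\lambda\mathbf f_\alpha=-z^{-1}\mathbf f_\alpha$ and $\lambda\mathbf f_\alpha=\Lambda_0\mathbf f_\alpha$. From $[L_m,\alpha_{(n)}]=-n\alpha_{(m+n)}$ we obtain
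$$[L_m,\hat{\mathbf f}_\alpha]=\lambda^{m+1}\partial_\lambda\hat{\mathbf f}_\alpha=\widehat{\ell_m(\Lambda_0)\mathbf f_\alpha}.$$
The coefficients of the powers of $\lambda$ in the $\mathbf f_\alpha$ span $H[z,z^{-1}]$. So $L_m\equiv\widehat{\ell_m(\Lambda_0)}$ by (S). Then (7) and (8) give
$$T_m\equiv\widehat{\ell_m(\Lambda_t)}\equiv\hat R\,\widehat{\ell_m(\Lambda_{\rm pt})}\,\hat R^{-1}\quad\text{on }M^+.\tag{9}$$

The Witten–Kontsevich theorem in Virasoro form ([W, K, KS]; see [G1, Theorem 3.1]) states that, for $H=\mathbb C$ and $D=z^2\partial_z+\frac12z$,
$$\bigl(\widehat{\ell_m(D)}+\tfrac1{16}\delta_{m,0}\bigr)\mathcal D_{\rm pt}=0\qquad(m\ge-1).$$
These operators are unchanged by the rescaling $(\hbar,Q)\mapsto(\hbar\Delta_i,\sqrt{\Delta_i}\,Q)$. On the $i$-th eigenline of $\mathcal E$ we have $\Lambda_{\rm pt}=D+u_i$, so there $\ell_m(\Lambda_{\rm pt})$ is a linear combination of $\ell_{-1}(D),\dots,\ell_m(D)$. Hence $Z$ is an eigenvector of $\widehat{\ell_m(\Lambda_{\rm pt})}$.

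By (9), $\mathcal A$ is a common eigenvector of the $T_m$ with $m\ge-1$. It is therefore killed by their commutators, and $[T_{m+1},T_{-1}]=(m+2)T_m$. ∎
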